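\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open question}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OP}{\mathcal{O}_P}

\title{Feasibility of sparse Lotka-Volterra ecosystems:\\
a short proof by random signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a Lotka-Volterra ecosystem of $n$ species, each affected by $d$ species
through independent Gaussian coefficients of variance $1/(\alpha^2 d)$, and let
$M$ be its interaction matrix. All species can coexist at equilibrium when the
solution of
\[
\bs{x}=\ones+M\bs{x}
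\]
has positive components. Akjouj and Najim showed that this property has a sharp
threshold at $\alpha=\sqrt{2\log n}$, provided that either $d$ is proportional
to $n$, or $d\ge\log n$ and the interaction graph has a block structure.

We give a short, elementary and self-contained proof of their theorem. The law
of $M$ is invariant under conjugation by diagonal sign matrices. In the
remainder of the expansion of $\bs{x}$, the vector $\ones$ can therefore be
replaced by a vector of independent random signs, and Hoeffding's inequality
then controls that remainder.

This step does not depend on the graph. With a known bound on the spectral
norm, it gives the same threshold for every $d$-regular graph with
$d\ge\log n$, which answers a question of Akjouj and Najim.
\end{abstract}

\section{Introduction}

\subsection*{Lotka-Volterra systems and feasibility}

In a Lotka-Volterra model with unit growth rates, the abundances of $n$ species
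evolve according to
\[
\frac{dx_k}{dt}=x_k\Big(1-x_k+\sum_{\ell=1}^n M_{k\ell}\,x_\ell\Big),
\qquad k\in[n]:=\{1,\dots,n\},
\]
where $M_{k\ell}$ measures the effect of species $\ell$ on species $k$. An
equilibrium is called \emph{feasible} if every abundance is positive.
Equivalently, it is a componentwise positive solution of
\begin{equation}\label{eq:equilibrium}
\bs{x}=\ones+M\bs{x},
\end{equation}
where $\ones$ is the vector of ones.

The use of random matrices to describe large ecosystems was popularized by May
\cite{May}; see \cite{Tour} for a survey. Suppose that $M$ has i.i.d.\ centered
Gaussian entries of variance $1/(\alpha^2n)$. Dougoud et al.\ \cite{Dougoud},
building on Geman and Hwang \cite{GH}, observed that feasibility becomes
unlikely as $n$ grows with $\alpha$ fixed. Bizeul and Najim \cite{BN} then
located the transition at $\alpha\sim\sqrt{2\log n}$. Their result was extended
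to sparse interactions by Akjouj and Najim \cite{AN}, and to pairwise
correlated interactions by Clenet, El Ferchichi and Najim \cite{CEN}.

\subsection*{Sparse foodwebs}

We work in the setting of \cite{AN}. Let $\Delta=\Delta_n$ be the adjacency
matrix of a directed $d$-regular graph on $[n]$, with $d=d_n$ and loops allowed.
Thus $\Delta$ is a deterministic $0/1$ matrix with $d$ ones in each row and each
column. Let $A=A_n$ be an $n\times n$ matrix of i.i.d.\ $\mathcal N(0,1)$
variables and let $\alpha=\alpha_n>0$. Writing $\circ$ for the entrywise
product, set
\begin{equation}\label{eq:model}
W=\frac{\Delta\circ A}{\sqrt d},\qquad M=\frac{W}{\alpha},
\qquad \alpha^*=\alpha_n^*=\sqrt{2\log n}.
\end{equation}
The determinant of $I-M$ is a polynomial in the entries of $A$ that equals $1$
at $A=0$. It is therefore almost surely nonzero, and \eqref{eq:equilibrium}
almost surely has a unique solution $\bs{x}=(x_k)_{k\in[n]}$.

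\subsection*{Models and feasibility results}

Two families of graphs are treated in \cite{AN}.

\paragraph{Model (A): block permutation matrix.}
Here $n=md$, $d\ge\log n$ and $\Delta=P\otimes J_d$, where $P$ is an
$m\times m$ permutation matrix and $J_d$ is the $d\times d$ matrix of ones.

\paragraph{Model (B): degree proportional to $n$.}
Here the $d$-regular graph is arbitrary and $d/n\to\beta>0$.

\medskip
Our purpose is to give a simple proof of the main result of that paper.

\begin{theorem}[Akjouj and Najim {\cite[Theorem 1]{AN}}]\label{th:main}
Let $\Delta$ follow Model (A) or Model (B), let $\alpha_n\to\infty$, and let
$\bs{x}$ solve \eqref{eq:equilibrium} with $M$ as in \eqref{eq:model}. Fix
$\varepsilon>0$.
\begin{enumerate}
\item If $\alpha_n\le(1-\varepsilon)\alpha_n^*$ for all large $n$, then
$\PP\{\min_{k\in[n]}x_k>0\}\to0$.
\item If $\alpha_n\ge(1+\varepsilon)\alpha_n^*$ for all large $n$, then
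$\PP\{\min_{k\in[n]}x_k>0\}\to1$.
\end{enumerate}
\end{theorem}

In \cite[Section 6]{AN} it is asked whether the same holds for every
$d$-regular graph with $d\ge\log n$. The argument below shows that it does, and
with a narrower transition window.

\begin{theorem}\label{th:general}
Let $\Delta$ be the adjacency matrix of any $d$-regular graph with
$d\ge\log n$, let $\alpha_n\to\infty$, and let $\bs{x}$ be as above. Then
\[
\PP\Big\{\min_{k\in[n]}x_k>0\Big\}\xrightarrow[n\to\infty]{}
\begin{cases}
0&\text{if }\ \alpha_n-\alpha_n^*\to-\infty,\\
1&\text{if }\ \alpha_n-\alpha_n^*\to+\infty.
\end{cases}
\]
\end{theorem}

\subsubsection*{Remarks}
\begin{enumerate}
\item Like \cite{AN,CEN}, we start from the expansion
$x_k=1+Z_k/\alpha+R_k/\alpha^2$ of Bizeul and Najim \cite{BN}, in which the
$Z_k$ are standard Gaussian. The difficulty is to bound $\max_k|R_k|$. The
method of \cite{BN,AN} is to truncate $R_k$ smoothly, prove that the result is
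a Lipschitz function of $A$ by differentiating the largest singular value,
apply Gaussian concentration, and estimate the mean separately. In \cite{AN}
the two models need different arguments. Section~\ref{sec:proof} replaces all
of these steps by one identity in law and Hoeffding's inequality.

\item Sign symmetry is an old tool. Inserting independent signs and
conditioning on everything else is the classical symmetrization method
\cite{LT}, and conjugation by a sign matrix is the gauge transformation of spin
glass theory \cite{Toulouse}. In ecology, Serv\'an et al.\ \cite{Servan} used
sign changes to show that feasibility has probability $2^{-n}$ when the growth
rates are also symmetric random variables; see also Morrison \cite{Morrison}.
Here the growth rates are all equal to $1$, and the symmetry is applied to the
remainder only. We have not found this use of it in earlier work.

\item The proof of Theorem~\ref{th:main} quotes no result from random matrix
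theory. Theorem~\ref{th:general} quotes one, the norm bound of Bandeira and van
Handel \cite{BvH}, which is also used in \cite{AN}. For Models (A) and (B), the
narrower window could also be extracted from the estimates of \cite{AN}; the
main new point of Theorem~\ref{th:general} is that the graph is arbitrary.
\end{enumerate}

\subsection*{Notations}

We write $\|\cdot\|$ for the Euclidean norm of a vector and for the spectral
norm of a matrix, and $\|\bs{v}\|_\infty=\max_k|v_k|$. The notation
$Y_n=\OP(c_n)$ means that the sequence $Y_n/c_n$ is bounded in probability, and
$o_P(1)$ denotes a sequence tending to $0$ in probability. We use freely the
bound $\PP\{\xi>t\}\le e^{-t^2/2}$, valid for $t\ge0$ and any centered Gaussian
variable $\xi$ of variance at most $1$.

\subsection*{Organization of the paper}

Section~\ref{sec:strategy} bounds $\|W\|$ and reduces Theorem~\ref{th:main} to
a lemma on the remainder. That lemma is proved in Section~\ref{sec:proof}.
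Section~\ref{sec:general} deals with arbitrary regular graphs, and
Section~\ref{sec:conclusion} concludes with a question.

\section{Spectral norm and strategy of proof}\label{sec:strategy}

\subsection{The spectral norm of $W$}

For the two models, the standard net argument (see for instance
\cite[Section 4.4]{Vershynin}) is enough. We recall it in full.

\begin{proposition}\label{prop:norm}
Under Model (A) or Model (B), $\|W\|=\OP(1)$.
\end{proposition}

\begin{proof}
Let $B$ be a $b\times b$ matrix of independent centered Gaussian entries with
variances in $[0,1]$. Let $S$ be a maximal $\frac14$-separated subset of the
unit sphere of $\mathbb R^b$. The open balls of radius $\frac18$ centered on $S$
are disjoint and lie in a ball of radius $\frac98$, so $|S|\le9^b$. By
maximality, every unit vector is within $\frac14$ of $S$. Approximating a pair
of top singular vectors therefore gives $\bs u,\bs v\in S$ with
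$\bs u^\tran B\bs v\ge(1-\frac14-\frac14)\|B\|$. For fixed $\bs u,\bs v\in S$,
the variable $\bs u^\tran B\bs v$ is centered Gaussian with variance at most
$1$. Hence
\[
\PP\{\|B\|>8\sqrt b\}
\le\sum_{\bs u,\bs v\in S}\PP\{\bs u^\tran B\bs v>4\sqrt b\}
\le81^b e^{-8b}\le e^{-3b}.
\]
In Model (A), a permutation of the columns makes $\Delta\circ A$ block
diagonal, with $m\le n$ such blocks of size $b=d\ge\log n$. Thus
$\PP\{\|W\|>8\}\le ne^{-3d}\le n^{-2}$. In Model (B), take $B=\Delta\circ A$ and
$b=n$. Then $\PP\{\|W\|>8\sqrt{n/d}\}\le e^{-3n}$, and $n/d$ is bounded.
\end{proof}

\subsection{Strategy of proof}

Let $Q=(I-W/\alpha)^{-1}$, so that $\bs{x}=Q\ones$. The identity
$Q=I+W/\alpha+W^2Q/\alpha^2$ gives
\begin{equation}\label{eq:expansion}
x_k=1+\frac{Z_k}{\alpha}+\frac{R_k}{\alpha^2},
\qquad\text{where}\quad \bs Z=W\ones\quad\text{and}\quad \bs R=W^2Q\ones.
\end{equation}

The $Z_k$ involve disjoint rows of $A$, and each is a sum of $d$ entries divided
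by $\sqrt d$. They are thus i.i.d.\ $\mathcal N(0,1)$, and their minimum obeys
the classical estimate
\begin{equation}\label{eq:min}
\PP\Big\{-\alpha^*-1\le\min_k Z_k\le-\alpha^*+2\Big\}\xrightarrow[n\to\infty]{}1.
\end{equation}
Indeed, since $e^{-(\alpha^*)^2/2}=1/n$, the first inequality fails with
probability at most $ne^{-(\alpha^*+1)^2/2}\le e^{-\alpha^*}$. The second fails
with probability $(1-p)^n\le e^{-np}$, where $p=\PP\{Z_1\ge\alpha^*-2\}$. For
$\alpha^*\ge2$, integrating the Gaussian density over $[\alpha^*-2,\alpha^*-1]$
gives
\[
np\ \ge\ \frac{n\,e^{-(\alpha^*-1)^2/2}}{\sqrt{2\pi}}
\ =\ \frac{e^{\alpha^*}}{\sqrt{2\pi e}}\ \longrightarrow\ \infty .
\]

It remains to control $\bs R$.

\begin{lemma}\label{lemma:main}
Let $\Delta$ be the adjacency matrix of any $d$-regular graph. If
$\|W\|=\OP(1)$ and $\alpha\to\infty$, then $\|\bs R\|_\infty=\OP(\alpha^*)$.
\end{lemma}

Under the assumptions of this lemma, \eqref{eq:expansion} and \eqref{eq:min}
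yield
\begin{equation}\label{eq:final}
\alpha\,\min_k x_k\ =\ \alpha-\alpha^*+\OP\Big(1+\frac{\alpha^*}{\alpha}\Big).
\end{equation}
By Proposition~\ref{prop:norm}, this applies to Models (A) and (B). Dividing by
$\alpha^*$, we get
\[
\frac{\alpha}{\alpha^*}\,\min_k x_k\ =\ \Big(\frac{\alpha}{\alpha^*}-1\Big)+o_P(1).
\]
The term in parentheses is eventually at most $-\varepsilon$ in the first case
of Theorem~\ref{th:main}, and eventually at least $\varepsilon$ in the second.
The theorem thus follows from Lemma~\ref{lemma:main}.

\section{Proof of Theorem \ref{th:main} for Models (A) and (B)}\label{sec:proof}

Only Lemma~\ref{lemma:main} is left to prove. Set $X=W^2Q$, so that
$\bs R=X\ones$. The deterministic bound $\|X\ones\|_\infty\le\sqrt n\,\|X\|$ is
far too weak. We show that $\sqrt n$ can be replaced by $2\sqrt{\log n}$ with
high probability.

\subsection{Step 1: changing signs}

Fix $\bs s\in\{-1,1\}^n$ and let $D=\mathrm{diag}(\bs s)$. The entries of $W$
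are independent and symmetric, so $DWD=(s_is_jW_{ij})$ has the same law as $W$.
Since $D^2=I$,
\[
(DWD)^2\Big(I-\frac{DWD}{\alpha}\Big)^{-1}=DXD,
\]
and therefore $DXD$ has the same law as $X$. Moreover $\|DXD\|=\|X\|$ and
$\|DXD\ones\|_\infty=\|X\bs s\|_\infty$. Consequently, for every $t>0$ and every
$\bs s\in\{-1,1\}^n$,
\begin{equation}\label{eq:signs}
\PP\big\{\|X\ones\|_\infty>t\|X\|\big\}=\PP\big\{\|X\bs s\|_\infty>t\|X\|\big\}.
\end{equation}

\subsection{Step 2: averaging over the signs}

The left side of \eqref{eq:signs} does not depend on $\bs s$. The identity thus
remains true when $\bs s$ is uniform on $\{-1,1\}^n$ and independent of $X$. For
a fixed $\bs a\in\mathbb R^n$ we have
$\EE e^{\lambda\bs a^\tran\bs s}=\prod_j\cosh(\lambda a_j)\le
e^{\lambda^2\|\bs a\|^2/2}$, which gives Hoeffding's inequality \cite{Hoeffding}:
\[
\PP\big\{|\bs a^\tran\bs s|>t\|\bs a\|\big\}\le2e^{-t^2/2}.
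\]
Condition on $X$ and apply this to each of its $n$ rows, whose Euclidean norms
are at most $\|X\|$. By a union bound, the right side of \eqref{eq:signs} is at
most $2ne^{-t^2/2}$. Taking $t=2\sqrt{\log n}$, we obtain
\begin{equation}\label{eq:key}
\PP\Big\{\|\bs R\|_\infty>2\sqrt{\log n}\,\|X\|\Big\}\le\frac2n .
\end{equation}

\subsection{Proof of Lemma \ref{lemma:main}}

As $\|W\|=\OP(1)$ and $\alpha\to\infty$, we have $\|W\|\le\alpha/2$ with
probability tending to one. On this event $\|Q\|\le2$, hence
$\|X\|\le2\|W\|^2$. So $\|X\|=\OP(1)$, and \eqref{eq:key} gives
$\|\bs R\|_\infty=\OP(\alpha^*)$. This proves Lemma~\ref{lemma:main}, and with
it Theorem~\ref{th:main}. \qed

\section{Proof of Theorem \ref{th:general}}\label{sec:general}

Models (A) and (B) were used only in Proposition~\ref{prop:norm}. For a general
graph we use instead the following bound \cite[Theorem 3.1, with
$\varepsilon=1/2$]{BvH}. If $(b_{ij})$ is a deterministic $n\times n$ matrix and
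the $A_{ij}$ are i.i.d.\ $\mathcal N(0,1)$, then
\[
\EE\big\|(b_{ij}A_{ij})\big\|\le\frac32\Bigg(
\max_i\Big(\sum_jb_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_ib_{ij}^2\Big)^{1/2}
+\frac{5\sqrt{\log n}}{\sqrt{\log(3/2)}}\,\max_{i,j}|b_{ij}|\Bigg).
\]
With $b_{ij}=\Delta_{ij}/\sqrt d$ and $d\ge\log n$, this gives $\EE\|W\|\le15$.
By Markov's inequality $\|W\|=\OP(1)$, so \eqref{eq:final} holds. In both cases
of Theorem~\ref{th:general}, $\alpha$ and $|\alpha-\alpha^*|$ tend to infinity,
so that
\[
1+\frac{\alpha^*}{\alpha}\ \le\ 2+\frac{|\alpha-\alpha^*|}{\alpha}
\ =\ o\big(|\alpha-\alpha^*|\big).
\]
Hence \eqref{eq:final} becomes
$\alpha\min_kx_k=(\alpha-\alpha^*)(1+o_P(1))$. With probability tending to one,
$\min_kx_k$ has the sign of $\alpha-\alpha^*$. \qed

\section{Conclusion}\label{sec:conclusion}

The feasibility threshold $\sqrt{2\log n}$ follows from three facts: the row
sums of $W$ are independent standard Gaussian variables, the norm of $W$ is
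bounded in probability, and the law of $W$ is invariant under conjugation by
signs. No block structure is needed.

The estimate \eqref{eq:key} uses only the third fact, together with the almost
sure invertibility of $I-M$. It therefore also holds for non-Gaussian matrices
with independent symmetric entries whenever $I-M$ is almost surely invertible,
and for the centered elliptic model of \cite{CEN}.

The condition $d\ge\log n$ serves only to bound $\|W\|$. When $d=o(\log n)$,
the largest entry of $W$ already diverges, and Lemma~\ref{lemma:main} no longer
applies. We leave the following question unanswered.

\begin{open}
Does the conclusion of Theorem~\ref{th:main} hold for every sequence of
$d_n$-regular graphs with $d_n\to\infty$, however slowly?
\end{open}

\end{document}
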